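\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}

\newcommand{\te}{\otimes}
\newcommand{\oa}{O_A}
\newcommand{\oat}{O_{A^T}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sk}{\mathcal{S}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}

\begin{document}
\title{A short proof of duality for Cuntz-Krieger algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We will give a short proof of the theorem of Kaminker and Putnam that
their Fock space classes implement a K-theoretic duality between the
Cuntz-Krieger algebras $\oa$ and $\oat$.  A single operator identity
shows that the product of the two classes is given by the Toeplitz
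extension, composed with the gauge action and conjugated by an isometry.
\end{abstract}
\maketitle

\section{Introduction}

This paper concerns the two Cuntz-Krieger algebras, $\oa$ and $\oat$,
of a shift of finite type with transition matrix $A$.  Their
stabilizations are the Ruelle algebras of the shift.  Kaminker and
Putnam, \cite{kp}, constructed classes
$\Delta \in KK^1(\oa \te \oat, \C)$ and
$\delta \in KK^1(\C, \oa \te \oat)$ and proved that they induce inverse
isomorphisms between $K_i(\oa)$ and $K^{i+1}(\oat)$.  We will prove this
for the same classes and all the same matrices, in the stronger form
which says that the two Kasparov products of $\delta$ with $\Delta$ are
$1$ and $-1$.

The product of $\delta$ with $\Delta$ is represented by an extension,
and the problem is to recognize it.  In \cite{kp} this is done by
building a second Cuntz-Krieger family on Fock space, establishing two
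lists of relations, and deducing that the algebra of the extension is
the tensor product of the Toeplitz algebra with $\oa$.  An automorphism
is left over, and it is treated with the Pimsner-Voiculescu sequence.
That last step can be replaced by a homotopy, as in Popescu-Zacharias,
\cite{pz}, and Kaminker-Putnam-Whittaker, \cite{kpw}.  Other approaches
go through groupoids, \cite{pp}, or Pimsner's exact sequences,
\cite{rrs}.

The shortest argument we know, and the closest to ours, is sketched for
the Cuntz algebras by Arici, Gerontogiannis and Neshveyev,
\cite[Section 2.4]{agn}.  They use multiplication,
$\xi_\mu \te a \mapsto e_{|\mu|} \te s_\mu a$, as a unitary of Hilbert
modules.  It carries one auxiliary operator to the shift, and the second
Cuntz-Krieger family to the standard one.  This map has a kernel as soon
as $A$ has a zero entry.

We borrow both that map and the homotopy, but make the comparison in the
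opposite direction.  The adjoint of multiplication is an isometry for
every $A$.  If one uses it to carry Toeplitz operators into Fock space,
one obtains exactly the operators which define the product of $\delta$
with $\Delta$.  This is Lemma~\ref{main}, and its proof is one line.
Consequently there is no second Cuntz-Krieger family, no list of
relations, and no need to determine the range of the isometry or the
algebra of the extension.  For Cuntz algebras the saving over \cite{agn}
is modest: one identity replaces unitarity and two intertwining
relations.  The main gain is that a general matrix requires no further
work.  Apart from its universal property, the only fact about $\oa$ that
we use is nuclearity.

Section 2 fixes conventions, and Section 3 recalls the formal criterion
for duality.  The classes are constructed in Section 4 and the theorem
is proved in Section 5.  Section 6 contains some remarks.

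\section{Conventions on KK-theory and duality}

The letters $B$, $C$, $D$, with or without primes, denote separable
nuclear $C^*$-algebras.  The groups $KK^i$ are indexed by $\Z/2$, and
$x \cdot y$ is the composition product, with $x$ applied first.  For a
separable Hilbert space $H$, let $\Q(H \te C)$ be the algebra of
adjointable operators on the Hilbert module $H \te C$, modulo the
compact ones.  We use the same symbol for an operator and for its image
in this quotient.

We will need the following standard properties of the Kasparov product,
\cite{kasp,blackadar}.
\begin{enumerate}[i)]
\item If $x \in KK^i(B,B')$ and $y \in KK^j(C,C')$, then
\begin{equation}
\label{comm}
(x \te 1_C) \cdot (1_{B'} \te y)
 = (-1)^{ij} (1_B \te y) \cdot (x \te 1_{C'}).
\end{equation}
\item Every $*$-homomorphism $\phi \colon B \to \Q(H \te C)$, whether or
not it is unital or injective, has a class
$[\phi] \in \mathrm{Ext}(B,C) = KK^1(B,C)$.  One has
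$[\phi \te \id_D] = [\phi] \te 1_D$.  For a $*$-homomorphism
$h \colon D \to B$ one has $[\phi \circ h] = [h] \cdot [\phi]$, which
depends only on the homotopy class of $h$.
\item If $J \colon H \te C \to H' \te C$ is an adjointable isometry,
then $[J \phi J^*] = [\phi]$.  Indeed, the unitary
$\left(\begin{smallmatrix} 1 - JJ^* & J \\ J^* & 0
\end{smallmatrix}\right)$ conjugates $0 \oplus \phi$ to
$J \phi J^* \oplus 0$.
\end{enumerate}

Let $S$ be the unilateral shift on $\ell^2(\NN)$, with basis
$e_0, e_1, \dots$, and let $\T \colon C(S^1) \to \Q(\ell^2(\NN))$ be the
Toeplitz extension, $\T(z) = S$.  Put
$\sk = \{ f \in C(S^1) \mid f(1) = 0\}$ and
$\T_0 = [\T|_{\sk}] \in KK^1(\sk,\C)$.  The Bott element $\beta$ is the
generator of $KK^1(\C,\sk) \cong \Z$ for which
\begin{equation}
\label{bott}
\beta \cdot \T_0 = 1_{\C}.
\end{equation}
The reflection $z \mapsto \bar z$ takes $\beta$ to $-\beta$.

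\begin{definition}
Given $\Delta \in KK^1(B \te C, \C)$ and $\delta \in KK^1(\C, B \te C)$,
define $\Delta_i \colon K_i(B) \to K^{i+1}(C)$ and
$\delta_i \colon K^{i+1}(C) \to K_i(B)$ by
\begin{equation*}
\Delta_i(x) = (-1)^i (x \te 1_C) \cdot \Delta, \qquad
\delta_i(y) = \delta \cdot (1_B \te y).
\end{equation*}
The classes implement a duality between $B$ and $C$ if $\Delta_i$ and
$\delta_i$ are mutually inverse for $i = 0,1$.
\end{definition}

This is the odd case of the definition in \cite{kp}, in graded notation.
There, odd classes are written using suspensions, and the factor
$(-1)^i$ appears as an interchange of two suspension coordinates.
Passing between the two notations involves a choice of orientation,
which we have fixed by \eqref{bott}, as in \cite{agn}.

\section{Reduction to two Kasparov products}

The following criterion is well known, see \cite{connes,emerson}, and we
include the proof to keep track of signs.  Write
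$\Delta' \in KK^1(C \te B, \C)$ and $\delta' \in KK^1(\C, C \te B)$ for
the classes obtained by interchanging the two factors.

\begin{prop}
\label{crit}
The classes $\Delta$ and $\delta$ implement a duality provided that
\begin{align}
(1_B \te \delta') \cdot (\Delta \te 1_B) &= 1_B, \label{zig} \\
(1_C \te \delta) \cdot (\Delta' \te 1_C) &= -1_C. \label{zag}
\end{align}
\end{prop}

\begin{proof}
Reversing the order of the factors, we have
$\delta_i(y) = \delta' \cdot (y \te 1_B)$, and \eqref{zag} becomes
$(\delta' \te 1_C) \cdot (1_C \te \Delta) = -1_C$.  Hence, by
\eqref{comm},
\begin{align*}
\delta_i \Delta_i(x)
 &= (-1)^i \delta' \cdot (x \te 1_{C \te B}) \cdot (\Delta \te 1_B) \\
 &= x \cdot (1_B \te \delta') \cdot (\Delta \te 1_B) = x, \\
\Delta_i \delta_i(y)
 &= (-1)^i (\delta' \te 1_C) \cdot (y \te 1_{B \te C}) \cdot \Delta \\
 &= -(\delta' \te 1_C) \cdot (1_C \te \Delta) \cdot y = y. \qedhere
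\end{align*}
\end{proof}

\section{The duality classes of a shift of finite type}

In this section we will recall the classes of \cite{kp}.  Fix an
$n \times n$ matrix $A$ of zeros and ones with no zero row or column.
The algebra $\oa$ of \cite{ck} is universal for partial isometries
$s_1, \dots, s_n$ with
\begin{equation*}
\sum_i s_i s_i^* = 1, \qquad s_k^* s_k = \sum_i A_{ki} s_i s_i^*.
\end{equation*}
It is nuclear, \cite[Chapter 4]{raeburn}, and it carries the gauge
action $\gamma_z(s_k) = z s_k$, $z \in S^1$.  The generators of $\oat$
will be called $t_1, \dots, t_n$.

A word $\mu = \mu_1 \cdots \mu_m$ in the letters $1, \dots, n$ has
length $|\mu| = m$, and is \emph{admissible} if
$A_{\mu_j \mu_{j+1}} = 1$ for $1 \le j < m$.  The empty word is allowed.
Put $s_\mu = s_{\mu_1} \cdots s_{\mu_m}$ and $s_\emptyset = 1$.  The
relations give $s_j^* s_k = 0$ for $j \ne k$, and
$s_k^* s_k s_l = A_{kl} s_l$.  Thus $s_\mu = 0$ unless $\mu$ is
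admissible.  Moreover, if $\lambda$ is any word and $\rho$ is an
admissible word of length $|\lambda| + 1$, with last letter $i$, then
cancelling one letter at a time gives
\begin{equation}
\label{cancel}
s_\lambda^* s_\rho =
\begin{cases}
s_i & \text{if $\rho = \lambda i$}, \\
0 & \text{otherwise}.
\end{cases}
\end{equation}

We begin with $\delta$.  For
$w = \sum_i s_i^* \te t_i \in \oa \te \oat$, both $w^* w$ and $w w^*$
are equal to the projection
$\sum_{i,j} A_{ji}\, s_i s_i^* \te t_j t_j^*$.  So there is a possibly
non-unital $*$-homomorphism $\bar w \colon C(S^1) \to \oa \te \oat$
with $\bar w(z) = w$.

For $\Delta$, let $\F_A$ be the Hilbert space with an orthonormal basis
$\{\xi_\mu\}$ indexed by the admissible words, and set $\xi_\mu = 0$ for
all other words.  The creation operators are
\begin{equation*}
L_\nu \xi_\mu = \xi_{\nu \mu}, \qquad R_k \xi_\mu = \xi_{\mu k}.
\end{equation*}
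For a letter $k$, the operator $L_k L_k^*$ projects onto the words
beginning with $k$.  The operator $L_k^* L_k$ projects onto the empty
word and the words beginning with a letter $i$ such that $A_{ki} = 1$.
So, modulo the projection onto $\xi_\emptyset$, the $L_k$ satisfy the
relations of $\oa$.  Likewise the $R_k$ satisfy those of $\oat$.
Further, $R_l$ commutes with $L_k$, and $[L_k^*, R_l]$ vanishes on all
words of length at least two.  By nuclearity we obtain a
$*$-homomorphism
\begin{equation*}
\pi \colon \oa \te \oat \to \Q(\F_A), \qquad
\pi(s_k \te 1) = L_k, \quad \pi(1 \te t_k) = R_k.
\end{equation*}
This is the Busby invariant of the Fock space extension of \cite{kp}.

\begin{definition}
Set $\Delta = \Delta_A = [\pi]$ and
$\delta = \delta_A = \beta \cdot [\bar w|_{\sk}]$.
\end{definition}

Reversal of words is a unitary from $\F_{A^T}$ to $\F_A$ which exchanges
left and right creation.  Also, the element $w$ belonging to $A^T$ is
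$\sum_i t_i^* \te s_i$, which is $w^*$ with its factors interchanged.
Since $z \mapsto \bar z$ changes the sign of $\beta$, we conclude that
\begin{equation}
\label{sym}
\Delta_{A^T} = \Delta_A', \qquad \delta_{A^T} = -\delta_A'.
\end{equation}

\section{Proof of duality}

Define a map of Hilbert $\oa$-modules
$J \colon \ell^2(\NN) \te \oa \to \F_A \te \oa$ by
\begin{equation*}
J(e_m \te a) = \sum_{|\mu| = m} \xi_\mu \te s_\mu^* a.
\end{equation*}
It is the direct sum of the finite columns $(s_\mu^*)_{|\mu| = m}$, and
each column is an isometry because
$\sum_{|\mu| = m} s_\mu s_\mu^* = 1$.  So $J$ is an adjointable
isometry, with $J^*(\xi_\mu \te a) = e_{|\mu|} \te s_\mu a$.

\begin{lem}
\label{main}
For every word $\nu$ one has
\begin{equation*}
J (S^{|\nu|+1} \te s_\nu) J^* = \sum_i L_\nu R_i \te s_i^*.
\end{equation*}
\end{lem}

\begin{proof}
By the adjoint of \eqref{cancel}, the left side sends $\xi_\mu \te a$ to
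\begin{equation*}
\sum_{|\rho| = |\nu\mu| + 1} \xi_\rho \te s_\rho^* s_{\nu\mu} a
 = \sum_i \xi_{\nu \mu i} \te s_i^* a. \qedhere
\end{equation*}
\end{proof}

\begin{theorem}
The classes $\Delta$ and $\delta$ satisfy \eqref{zig} and \eqref{zag},
with $B = \oa$ and $C = \oat$.  In particular, for $i = 0,1$ the map
$\Delta_i \colon K_i(\oa) \to K^{i+1}(\oat)$ is an isomorphism with
inverse $\delta_i$.
\end{theorem}

\begin{proof}
By \eqref{sym}, condition \eqref{zag} for $A$ is condition \eqref{zig}
for $A^T$.  In view of Proposition~\ref{crit}, it is therefore enough to
prove \eqref{zig}.

Identify both $\oa \te C(S^1)$ and $C(S^1) \te \oa$ with $C(S^1, \oa)$,
and let $\bar w'$ be $\bar w$ followed by the interchange of factors.
By (ii) of Section 2, the left side of \eqref{zig} is
$(\beta \te 1_{\oa}) \cdot [\psi|_{\sk \te \oa}]$, where
\begin{equation*}
\psi = (\pi \te \id_{\oa}) \circ (\id_{\oa} \te \bar w')
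 \colon C(S^1, \oa) \to \Q(\F_A \te \oa).
\end{equation*}
By definition, $\psi(z s_\nu) = \sum_i L_\nu R_i \te s_i^*$.  Define a
$*$-endomorphism $\Theta$ of $C(S^1,\oa)$ by
$(\Theta f)(z) = \gamma_z(f(z))$, so that
$\Theta(z s_\nu) = z^{|\nu|+1} s_\nu$.  Then Lemma~\ref{main} says that
\begin{equation}
\label{formula}
\psi(f) = J \, (\T \te \id_{\oa})(\Theta f) \, J^*
\end{equation}
for $f = z s_\nu$.  Both sides are $*$-homomorphisms in $f$, and
$z, z s_1, \dots, z s_n$ generate $C(S^1, \oa)$.  Hence \eqref{formula}
holds for all $f$.

On the ideal $\sk \te \oa$ of functions vanishing at $1$, the formula
\begin{equation*}
(\Theta_r f)(e^{i\theta}) = \gamma_{e^{ir\theta}}(f(e^{i\theta})),
 \qquad 0 \le \theta \le 2\pi, \quad 0 \le r \le 1,
\end{equation*}
is a homotopy of $*$-endomorphisms from the identity to $\Theta$.
Indeed, the right side is jointly continuous in $(r,\theta)$ and is zero
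for $\theta = 0$ and $\theta = 2\pi$.  So \eqref{formula}, together with
(ii) and (iii), gives $[\psi|_{\sk \te \oa}] = \T_0 \te 1_{\oa}$.  By
\eqref{bott}, the left side of \eqref{zig} is
$(\beta \cdot \T_0) \te 1_{\oa} = 1_{\oa}$.
\end{proof}

\section{Concluding comments}

\begin{enumerate}
\item Since $KK$ is stable, the theorem applies equally to the Ruelle
algebras $\oa \te \mathcal{K}$ and $\oat \te \mathcal{K}$.  The
hypothesis in \cite{kp} that the shift space is a Cantor set was not
used.  That such a hypothesis is unnecessary for the universal algebras
was observed in \cite{pp}.

\item We did not need $\pi$ to be injective, so the ideal structure of
$\oa \te \oat$ plays no part.  In fact, injectivity can fail.  If $A$ is
block diagonal and $k$, $l$ lie in different blocks, then $L_k R_l = 0$
although $s_k \te t_l \ne 0$.  For such matrices the extension in
\cite{kp} should be read as the one with Busby invariant $\pi$.

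\item The isometry also explains the auxiliary operators of \cite{kp},
namely $W = \sum_i R_i \te s_i^*$ and $V_k = W^*(L_k \te 1)$.  From
Lemma~\ref{main} and the evident relation
$J^*(L_k \te 1) = (S \te s_k) J^*$ one gets
\begin{equation*}
W = J (S \te 1) J^*, \qquad V_k = J (1 \te s_k) J^*.
\end{equation*}
Thus the untwisting map, which is constructed there from generators and
relations, is conjugation by $J$.
\end{enumerate}

\end{document}
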